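\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=135mm,textheight=205mm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{principle}{Principle}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Topologically trivial automorphisms of surfaces]
{On the unboundedness of topologically trivial automorphisms of algebraic
surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Liu proved that the successive indices between the groups of
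numerically trivial, cohomologically trivial and $C^\infty$-isotopically trivial
automorphisms of a smooth projective surface, and the identity component of its
automorphism group, are unbounded. We give a short proof, which uses no orbifold
fundamental groups, harmonic maps or deformations. One elliptic surface, blown up
once, accounts for the first two indices. The third comes from an explicit circle
action on a blow-up of $\PP^1\times\PP^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The biholomorphisms of a compact connected complex manifold $X$ form a complex Lie
group $\Aut(X)$, by a theorem of Bochner and Montgomery \cite{BM47}. We write
$\Aut_0(X)$ for its identity component. An automorphism outside $\Aut_0(X)$ may
still be trivial from the topological point of view, and this leads to the subgroups
\begin{align*}
\Aut_*(X)&:=\{\sigma\in\Aut(X)\mid \sigma\text{ is $C^\infty$-isotopic to }\id_X\},\\
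\Aut_\sharp(X)&:=\{\sigma\in\Aut(X)\mid \sigma\text{ is homotopic to }\id_X\},\\
\Aut_R(X)&:=\{\sigma\in\Aut(X)\mid \sigma^*=\id\text{ on }H^*(X,R)\},
\qquad R=\ZZ,\QQ.
\end{align*}
They are normal in $\Aut(X)$, and they are nested:
\[
\Aut_0(X)\subset\Aut_*(X)\subset\Aut_\sharp(X)\subset\Aut_\ZZ(X)\subset\Aut_\QQ(X).
\]

If $X$ is K\"ahler, then $[\Aut_\QQ(X):\Aut_0(X)]$ is finite, by work of Lieberman
\cite{Li78} and Fujiki \cite{Fu78}. This index is $1$ for curves, and it is
uniformly bounded for surfaces of general type (see \cite{Cai04}). Meersseman
\cite{Me17} found non-K\"ahler threefolds with $[\Aut_*(X):\Aut_0(X)]$ arbitrarily
large, and asked for projective examples. Catanese and Liu \cite{CL21} provided
them, as part of the following result.

\begin{mainthm}[Catanese--Liu]
As $X$ ranges over the smooth complex projective surfaces which are not of general
type, none of the three indices
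\[
[\Aut_\QQ(X):\Aut_\ZZ(X)],\quad [\Aut_\ZZ(X):\Aut_*(X)],\quad [\Aut_*(X):\Aut_0(X)]
\]
is bounded.
\end{mainthm}

The purpose of this note is to give a simpler proof. It also yields the precise
statements \cite[Theorems 3.1, 4.1 and 5.1]{CL21} from which the Main Theorem was
deduced. Let $\mu_n\subset\CC^*$ be the group of $n$-th roots of unity. The third
index is settled by rational surfaces:

\medskip
\noindent\textbf{Theorem \ref{thm:rational}.}
\emph{For every $n\geq1$ there is an iterated blow-up $X$ of $\PP^2$ with
$\Aut_\QQ(X)=\Aut_*(X)\cong\mu_n$. This group is contained in a smooth circle
action on $X$.}
\medskip

The first two are settled, simultaneously, in Kodaira dimension $1$:

\medskip
\noindent\textbf{Theorems \ref{thm:minimal} and \ref{thm:blowup}.}
\emph{For all $m\geq4$ and $n\geq2$ there are a minimal projective surface $Y$ of
Kodaira dimension $1$, and a blow-up $X$ of $Y$ at one point, such that}
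\begin{gather*}
[\Aut_\QQ(Y):\Aut_\ZZ(Y)]\geq m,\qquad [\Aut_\QQ(X):\Aut_\ZZ(X)]\geq m,\\
|\Aut_\ZZ(X)|\geq n,\qquad \Aut_*(X)=\Aut_\sharp(X)=\{\id_X\}.
\end{gather*}

These statements together give the Main Theorem. We show in addition that
$\Aut_\ZZ(X)\cong\mu_n$ for the last surface (Proposition~\ref{prop:exact}).

Our surfaces are variants of those of Catanese and Liu. What changes is the proof,
in each of its three parts.

\begin{enumerate}
\item To see that an automorphism acts nontrivially on integral cohomology,
\cite[Principle 3]{CL21} computes in the orbifold fundamental group of a fibration.
We restrict two multiple fibres to a transversal curve, where they become two
points which are not linearly equivalent. The exponential sequence was already
applied to multiple fibres in \cite[Lemma 2.1]{CFGLS}, under the hypothesis that
the irregularity equals the genus of the base, which fails for our $Y$.

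\item To see that an automorphism is not homotopic to the identity,
\cite[Principle 6]{CL21} and \cite[Proposition 5.6]{CFGLS} follow \cite{Liu18} and
use Hartman's theorem on harmonic maps \cite{Ha67}. We lift the homotopy to an
\'etale cover and look at holomorphic $1$-forms there. The lifting device itself
appears in \cite[\S7.2]{CL21}, for Enriques surfaces.

\item To see that an automorphism is isotopic to the identity, \cite{Me17} and
\cite[Theorem 5.1]{CL21} deform the manifold to one with a $\CC^*$-action and
appeal to Ehresmann's theorem. We keep the idea of embedding the finite group in a
connected one, but we write the isotopy down, in formula \eqref{eq:theta}. A single
negative curve then determines $\Aut_\QQ(X)$, with no computation on the successive
exceptional curves.
\end{enumerate}

No result of these papers is used below. We need only textbook facts (see
\cite{GH78}): the cohomology of blow-ups and of finite quotients, the Hodge
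decomposition of $H^1$, the exponential sequence, the lifting of homotopies to
coverings, and the basic theory of curves. The other results of \cite{CL21}, such
as those on minimal ruled surfaces, are not treated here.

\section{Three elementary principles}

All surfaces are smooth, connected and projective over $\CC$. The first principle
is standard, and corresponds to \cite[Principles 1 and 5]{CL21}.

\begin{principle}\label{pr:blowup}
Let $X$ be a surface.
\begin{enumerate}
\item[(a)] Every $\sigma\in\Aut_\QQ(X)$ preserves every irreducible curve
$D\subset X$ with $D^2<0$.
\item[(b)] If $X$ is the blow-up of a surface $Y$ at a point $P$, then lifting
gives an identification
\[
\Aut_R(X)=\{\sigma\in\Aut_R(Y)\mid\sigma(P)=P\},\qquad R=\ZZ,\QQ.
\]
\end{enumerate}
\end{principle}

\begin{proof}
(a) We have $D\cdot\sigma(D)=D^2<0$, which is impossible for two distinct
irreducible curves.

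(b) Let $D$ be the exceptional curve. The automorphisms of $X$ preserving $D$ are
the lifts of the automorphisms of $Y$ fixing $P$, and by (a) they include all of
$\Aut_R(X)$. They respect the decomposition $H^*(X,R)=H^*(Y,R)\oplus R[D]$ and fix
the class $[D]$.
\end{proof}

The second is a familiar property of the Albanese map; compare
\cite[Lemma 1.1]{Liu18}.

\begin{principle}\label{pr:torus}
Let $f\colon Z\to T$ be a holomorphic map from a surface to a complex torus. If
$\sigma\in\Aut_\QQ(Z)$ has a fixed point, then $f\circ\sigma=f$.
\end{principle}

\begin{proof}
The holomorphic $1$-forms on $Z$ inject into $H^1(Z,\CC)$, so $\sigma$ fixes each
of them. Hence $f\circ\sigma-f\colon Z\to T$ has zero differential. It is therefore
constant, and it vanishes at the fixed point.
\end{proof}

The third takes the place of harmonic maps.

\begin{principle}\label{pr:rigid}
Let $Z\to Y$ be a finite \'etale cover of surfaces, and assume that $Z$ embeds
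holomorphically in a complex torus. If $X$ is the blow-up of $Y$ at a point $P$,
then $\Aut_\sharp(X)=\{\id_X\}$.
\end{principle}

\begin{proof}
The \'etale cover $\tilde X:=X\times_YZ$ of $X$ is the blow-up of $Z$ at the points
over $P$. Let $\sigma\in\Aut_\sharp(X)$. A homotopy from $\id_X$ to $\sigma$ lifts
to a homotopy from $\id_{\tilde X}$ to a map $\tilde\sigma$ covering $\sigma$. This
map is a local biholomorphism of degree $1$, hence an automorphism. Being homotopic
to the identity, it lies in $\Aut_\QQ(\tilde X)$.

By Principle~\ref{pr:blowup}(b), $\tilde\sigma$ comes from an element of
$\Aut_\QQ(Z)$ with a fixed point. That element is the identity, by
Principle~\ref{pr:torus} applied to the embedding. So $\sigma=\id_X$.
\end{proof}

\section{Unboundedness of $[\Aut_\QQ:\Aut_\ZZ]$}\label{sec:first}

In this section and the next we fix integers $m\geq4$ and $n\geq2$. Let $C$ be the
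smooth projective model of the smooth affine curve
\[
y^n=x(x^m-1),
\]
on which $\xi\in\mu_{mn}$ acts by $\xi\cdot(x,y)=(\xi^nx,\xi y)$. The quotient by
the subgroup $\mu_n$ is the map $x\colon C\to\PP^1$. This subgroup fixes the $m+1$
points $(t,0)$ with $t\in\{0\}\cup\mu_m$. Hurwitz's formula gives
$2g(C)-2\geq(m+1)(n-1)-2n>0$, so $g(C)\geq2$.

The group $\mu_n$ also acts on the elliptic curve $E:=\CC^*/2^{\ZZ}$, by
multiplication, that is, by translations. The diagonal action on $C\times E$ is
free, and we put
\[
Y:=(C\times E)/\mu_n.
\]
Like its \'etale cover $C\times E$, the surface $Y$ has Kodaira dimension $1$ and
contains no rational curve. In particular it is minimal. Write $[c,e]\in Y$ for the
class of $(c,e)$. Then $\mu_{mn}$ acts on $Y$ by
\[
\sigma_\xi[c,e]:=[\xi c,e].
\]
The action is faithful, because $j\colon C\to Y$, $c\mapsto[c,1]$, is injective and
equivariant.

\begin{thm}\label{thm:minimal}
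We have $\mu_{mn}\subset\Aut_\QQ(Y)$ and $\mu_{mn}\cap\Aut_\ZZ(Y)=\mu_n$. In
particular, $[\Aut_\QQ(Y):\Aut_\ZZ(Y)]\geq m$.
\end{thm}

\begin{proof}
\emph{Step 1: $\mu_{mn}\subset\Aut_\QQ(Y)$.} Let $A:=E/\mu_n$, and consider the
natural map
\[
f\colon Y\longrightarrow (C\times E)/(\mu_n\times\mu_n)=\PP^1\times A.
\]
The rational cohomology of a finite quotient is the invariant part of the
cohomology upstairs. Translations of $E$ act trivially on $H^*(C\times E,\QQ)$, so
the diagonal $\mu_n$ and $\mu_n\times\mu_n$ have the same invariants. Thus $f^*$ is
an isomorphism on rational cohomology. On $\PP^1\times A$, the map $\sigma_\xi$
induces a rotation of the first factor, which acts trivially on cohomology.

\smallskip
\emph{Step 2: $\mu_n\subset\Aut_\ZZ(Y)$.} For $\xi\in\mu_n$ we have
$\sigma_\xi[c,e]=[c,\xi^{-1}e]$. So $\sigma_\xi$ belongs to the connected group $E$,
which acts on $Y$ through the second factor.

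\smallskip
\emph{Step 3: if $\sigma_\xi\in\Aut_\ZZ(Y)$, then $\xi\in\mu_n$.} For each point
$c\in C$ fixed by $\mu_n$, let $F_c\subset Y$ be the reduced image of
$\{c\}\times E$. Its pull-back to the \'etale cover $C\times E$ is $\{c\}\times E$,
so $j^*F_c=c$ as a divisor. We claim that
\begin{equation}\label{eq:fibres}
[F_c]=[F_{c'}]\ \text{ in }H^2(Y,\ZZ)\quad\Longrightarrow\quad c=c'.
\end{equation}
The map $f\circ j$ factors through $\PP^1$, so $j^*$ vanishes on $H^1(Y,\CC)$ by
Step 1. It then vanishes on the quotient $H^1(Y,\mo_Y)$ of $H^1(Y,\CC)$. If
$[F_c]=[F_{c'}]$, the exponential sequence shows that $\mo_Y(F_c-F_{c'})$ comes from
$H^1(Y,\mo_Y)$. Hence its pull-back $\mo_C(c-c')$ is trivial. Since $C$ is not
rational, $c=c'$.

Now $\sigma_\xi$ sends $F_{(1,0)}$ to $F_{(\xi^n,0)}$. If
$\sigma_\xi\in\Aut_\ZZ(Y)$, then \eqref{eq:fibres} gives $\xi^n=1$.
\end{proof}

\section{Unboundedness of $[\Aut_\ZZ:\Aut_*]$}

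The whole group $\mu_{mn}$ fixes the point $P:=[(0,0),1]$ of $Y$. Let $X$ be the
blow-up of $Y$ at $P$, again a surface of Kodaira dimension $1$.

\begin{thm}\label{thm:blowup}
We have $\mu_{mn}\subset\Aut_\QQ(X)$ and $\mu_{mn}\cap\Aut_\ZZ(X)=\mu_n$, while
$\Aut_*(X)=\Aut_\sharp(X)=\{\id_X\}$. In particular,
\[
[\Aut_\QQ(X):\Aut_\ZZ(X)]\geq m\quad\text{and}\quad[\Aut_\ZZ(X):\Aut_*(X)]\geq n.
\]
\end{thm}

\begin{proof}
The first two assertions follow from Theorem~\ref{thm:minimal} and
Principle~\ref{pr:blowup}(b). The Abel--Jacobi map embeds $C\times E$ in the torus
$\mathrm{Jac}(C)\times E$, so the third follows from Principle~\ref{pr:rigid}.
\end{proof}

The Main Theorem needs nothing more about this surface. We compute $\Aut_\ZZ(X)$
only in order to recover the exact statement of \cite[Theorem 4.1]{CL21}.

\begin{prop}\label{prop:exact}
$\Aut_\ZZ(X)=\mu_n$.
\end{prop}

\begin{proof}
By Principle~\ref{pr:blowup}(b), an element of $\Aut_\ZZ(X)$ is a
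$\sigma\in\Aut_\ZZ(Y)$ fixing $P$. By Principle~\ref{pr:torus}, it preserves each
fibre of $Y\to A$. The map $(c,e)\mapsto([c,e],e)$ identifies $C\times E$ with
$Y\times_AE$. So $\sigma\times\id_E$ defines a lift $(c,e)\mapsto(\psi_e(c),e)$ of
$\sigma$ which commutes with the diagonal action of $\mu_n$. As $\Aut(C)$ is finite
and $E$ is connected, $\psi_e=\psi$ does not depend on $e$. Thus
$\sigma[c,e]=[\psi(c),e]$, where $\psi\in\Aut(C)$ commutes with $\mu_n$.

If $c$ is fixed by $\mu_n$, then so is $\psi(c)$, and $\sigma(F_c)=F_{\psi(c)}$.
Hence $\psi(c)=c$ by \eqref{eq:fibres}. The automorphism induced by $\psi$ on
$C/\mu_n=\PP^1$ therefore fixes $m+1\geq3$ points, and is the identity. This means
that $\psi\in\mu_n$.
\end{proof}

\begin{rmk}
The trivial group, which is the case $n=1$ of \cite[Theorem 4.1]{CL21}, occurs as
well. It suffices to blow up one more point of $X$, with trivial stabilizer in
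$\mu_n$, and to apply Principle~\ref{pr:blowup}(b).
\end{rmk}

\section{Unboundedness of $[\Aut_*:\Aut_0]$}

\begin{thm}\label{thm:rational}
For every $n\geq1$ there is an iterated blow-up $X$ of $\PP^2$ with
$\Aut_\QQ(X)=\Aut_*(X)\cong\mu_n$. This group is contained in a smooth circle
action on $X$. In particular, $[\Aut_*(X):\Aut_0(X)]=n$.
\end{thm}

The rotation $(z,w)\mapsto(\lambda z,w)$ preserves the curve $w=z^n$ only if
$\lambda^n=1$. Near $z=0$, a shear corrects this for every $\lambda$, and in the
$C^\infty$ category the shear can be cut off.

\begin{proof}
Let $Q:=\PP^1\times\PP^1$, with coordinates $(z,w)$, and let $\Gamma\subset Q$ be
the graph $w=z^n$. It is a smooth curve with $\Gamma^2=2n$. To obtain $X$, blow up
$(\infty,1)$ and $(\infty,\infty)$, and then blow up $2n$ times in succession the
point of the strict transform of $\Gamma$ lying over $(0,0)$. Exactly $2n+1$ of
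these centres lie on $\Gamma$ or its strict transforms. So the strict transform
$\tilde\Gamma\subset X$ has $\tilde\Gamma^2=-1$. Since the blow-up of $Q$ at one
point is the blow-up of $\PP^2$ at two points, $X$ is an iterated blow-up of
$\PP^2$.

\smallskip
\emph{Step 1: $\Aut_\QQ(X)\subset\mu_n$.} By Principle~\ref{pr:blowup}(b), any
$\sigma\in\Aut_\QQ(X)$ comes from an element of
$\Aut_\QQ(Q)=\PGL_2(\CC)\times\PGL_2(\CC)$ fixing $(0,0)$, $(\infty,1)$ and
$(\infty,\infty)$. Its first component fixes $0,\infty$ and its second fixes
$0,1,\infty$. So it has the form
\[
\rho_\lambda(z,w):=(\lambda z,w),\qquad\lambda\in\CC^*.
\]
By Principle~\ref{pr:blowup}(a), $\sigma$ preserves $\tilde\Gamma$. Hence
$\rho_\lambda(1,1)\in\Gamma$, that is, $\lambda^n=1$.

\smallskip
\emph{Step 2: $\mu_n\subset\Aut_*(X)$.} Choose a smooth function $\chi$ on $\PP^1$,
depending only on $|z|$, with $\chi=1$ for $|z|\leq1$ and $\chi=0$ for $|z|\geq2$.
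For $|\lambda|=1$ put
\begin{equation}\label{eq:theta}
\theta_\lambda(z,w):=\bigl(\lambda z,\ w+(\lambda^n-1)\,\chi(z)\,z^n\bigr).
\end{equation}
This is a smooth circle action on $Q$, because it is the conjugate of
$\rho_\lambda$ by the diffeomorphism $(z,w)\mapsto(z,\,w+\chi(z)z^n)$.

On the invariant open set $|z|>2$, it agrees with the holomorphic $\CC^*$-action
$\rho_\lambda$, which fixes $(\infty,1)$ and $(\infty,\infty)$. On the invariant
open set $|z|<1$, it agrees with the holomorphic $\CC^*$-action
\[
(z,w)\longmapsto\bigl(\lambda z,\ w+(\lambda^n-1)z^n\bigr)
\]
on $\CC\times\PP^1$. The latter fixes $(0,0)$ and leaves the function $w-z^n$
invariant. It therefore preserves $\Gamma$, and fixes each of the successive centres
over $(0,0)$.

A holomorphic action lifts holomorphically to the blow-up of a fixed point. Away
from the fibres $z=0$ and $z=\infty$, the map $X\to Q$ is an isomorphism. Hence
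$\theta$ lifts to a smooth circle action on $X$. For $\lambda\in\mu_n$ we have
$\theta_\lambda=\rho_\lambda$, so its lift is holomorphic, and the circle action
provides an isotopy from it to $\id_X$.

\smallskip
Altogether, $\mu_n\subset\Aut_*(X)\subset\Aut_\QQ(X)\subset\mu_n$. The connected
subgroup $\Aut_0(X)$ of this finite group is trivial.
\end{proof}

With Theorem~\ref{thm:blowup}, this completes the proof of the Main Theorem.

\end{document}
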